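# Optimal Parameter Dependence for Minimizing the Weighted Number of Tardy Jobs on a Single Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Karhi, Pinedo and Shabtay showed that minimizing the weighted number of tardy jobs on one machine is fixed-parameter tractable when the parameter $k$ is the sum of any two of three quantities: the numbers of different due dates, processing times and weights. We show that the right dependence on $k$ is $2^{\Theta(k^2)}$. The upper bound follows from their formulations and a recent integer programming algorithm. Our contribution is the matching lower bounds.

For the two sums that involve due dates, dependence $2^{o(k^2)}$ would imply FPT = W[1]. For the third sum, and even for the sum of all three quantities, it would give a randomized subexponential algorithm for Subset Sum. We also prove an unconditional equivalence. With job multiplicities in binary, dependence $2^{o(k^2)}$ on the sum of all three quantities is possible if and only if bounded integer programs with $m$ variables can be solved with dependence $2^{o(m)}$.

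## 1 Introduction

An instance of $1||\sum w_jU_j$ consists of $n$ jobs. Job $j$ has a processing time $p_j$, a weight $w_j$ and a due date $d_j$, all nonnegative integers. The jobs run one after another on a single machine. A job is *early* if it ends by its due date and *tardy* otherwise. We seek an order that minimizes the total weight of the tardy jobs.

We write $L$ for the bit length of an input. Unless stated otherwise, jobs are listed one by one. In the *high-multiplicity encoding*, each triple $(p,w,d)$ is listed once, with its number of copies in binary.

With a common due date the problem is Knapsack, so it is NP-hard [9]. It has a pseudo-polynomial algorithm [10], and it is polynomial for equal weights [11]. We study instances whose numbers are large but take few values. Let $\nu_d$, $\nu_p$ and $\nu_w$ be the numbers of different due dates, processing times and weights.

### 1.1 Background on parameterized complexity

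A problem is *fixed-parameter tractable* (FPT) for a parameter $k$ if it can be solved in time $f(k)L^{O(1)}$ for a computable $f$. Our subject is the best possible $f$. As is customary [3], little-$o$ terms are taken to be effective. Logarithms are binary.

We use two hypotheses.

- **FPT ≠ W[1].** Equivalently, deciding whether a graph has a clique of size $q$ is not FPT for parameter $q$ [3].
- **The Subset Sum hypothesis.** No randomized algorithm solves Subset Sum on $m$ numbers in time $2^{o(m)}L^{O(1)}$.

Lower bounds of this kind traditionally assume the Exponential Time Hypothesis (ETH). We avoid it because a recent manuscript [12], which we have not examined, announces that it is false. Both hypotheses above follow from ETH (the second from its randomized version), and we know of no converse.

*Bounded Integer Programming* asks whether $Ax=e$, $0\le x\le u$ has an integer solution. The number of equations is arbitrary and all data are in binary.

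### 1.2 Earlier work on few different numbers

Hermelin, Karhi, Pinedo and Shabtay [6] proved that $1||\sum w_jU_j$ is FPT for each of $\nu_d+\nu_p$, $\nu_d+\nu_w$ and $\nu_p+\nu_w$. They also showed that it is polynomial when $\nu_p$ or $\nu_w$ is constant. Heeger and Hermelin [4] proved W[1]-hardness for $\nu_p$ alone and for $\nu_w$ alone. Heeger, Hermelin, Mnich and Shabtay [5] proved kernel lower bounds for the corresponding parameters of Knapsack.

The FPT algorithms of [6] solve mixed-integer linear programs (MILPs). These are described there as having $O(k)$ integer variables, where $k$ is the sum of the two quantities. However, they have a variable for each *pair* of values, so the count is of the order of the product. This does not affect fixed-parameter tractability, but it leaves open whether time $2^{O(k)}L^{O(1)}$ is possible. The only lower bound we are aware of is $2^{\Omega(k)}$, inherited from Subset Sum.

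Integer programming has since become faster. Reis and Rothvoss [13] obtained dependence $(\log 2m)^{O(m)}$ on the number $m$ of variables. A recent preprint [8] solves a MILP with $m$ integer variables deterministically in time $2^{O(m)}L^{O(1)}$. It also reports independent randomized single-exponential algorithms by Letwin, Reis and Rothvoss. ETH-based lower bounds with a product of parameters in the exponent are known for block-structured integer programs [7].

### 1.3 Our contribution

Let
$$\nu=\min\{\nu_d\nu_p,\ \nu_d\nu_w,\ \nu_p\nu_w\}.$$
The work just described gives the following bound.

**Theorem 1 (from [6] and [8]).** *In either encoding, $1||\sum w_jU_j$ can be solved in time $2^{O(\nu)}L^{O(1)}$.*

For each of the three parameters of [6], this is $2^{O(k^2)}L^{O(1)}$. We prove that it is optimal, and we also treat the case where the three quantities have very different sizes.

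A *profile* is a triple $(D,P,W)$ of functions of a positive integer $N$, with values in $\{1,2,\dots,\infty\}$ and computable in time $N^{O(1)}$. We require the product of the two smallest of $D(N),P(N),W(N)$ to be $\Theta(N)$. The profile is *subexponential* if some algorithm, given $N$ and an instance with
$$\nu_d\le D(N),\qquad \nu_p\le P(N),\qquad \nu_w\le W(N),$$
solves the instance in time $2^{o(N)}L^{O(1)}$. By Theorem 1, time $2^{O(N)}L^{O(1)}$ always suffices.

**Theorem 2.** *Assume FPT ≠ W[1]. Then $1||\sum w_jU_j$ has no $2^{o(k^2)}L^{O(1)}$-time algorithm for $k=\nu_d+\nu_p$ or for $k=\nu_d+\nu_w$. More generally, no profile $(D,P,\infty)$ or $(D,\infty,P)$ with $\log D=o(P)$ is subexponential.*

**Theorem 3.** *Assume the Subset Sum hypothesis. Then $1||\sum w_jU_j$ has no $2^{o(k^2)}L^{O(1)}$-time algorithm for $k=\nu_p+\nu_w$, or even for $k=\nu_d+\nu_p+\nu_w$. More generally, no profile with $\min\{P,W\}\to\infty$ is subexponential.*

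The last condition cannot be dropped, since the problem is polynomial for bounded $\nu_p$ or $\nu_w$. Together with [8], the two theorems also exclude, under their hypotheses, polynomial-time MILP formulations with $o(k^2)$ integer variables.

The final result needs no hypothesis. It shows that any such lower bound for the sum of all three quantities implies a lower bound for integer programming.

**Theorem 4.** *Let $k=\nu_d+\nu_p+\nu_w$. High-multiplicity $1||\sum w_jU_j$ can be solved in time $2^{o(k^2)}L^{O(1)}$ if and only if Bounded Integer Programming with $m$ variables can be solved in time $2^{o(m)}L^{O(1)}$.*

Theorems 2–4 do not depend on [8].

### 1.4 Roadmap and techniques

Section 2 recalls the formulation behind Theorem 1. Section 3 shows how due dates and weights can enforce a nested family of equations. Using successive due dates to enforce several exact sums, and reading large numbers as digit vectors, are familiar from [1, 4].

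Section 4 proves Theorem 2. Jobs that differ only in weight can express any convex cost. To express an arbitrary table, we add a convex quadratic to it and cancel the quadratic elsewhere, an idea related to the quadratization in [5]. We cancel it with the sawtooth expansion of the parabola, known for instance from [14]. The new point is that $ab$ sawteeth need only $b$ due dates and $O(a+\log b)$ processing times.

Section 5 proves Theorem 3. It uses a gadget of Chen, Chen and Zhang [2] that stores numbers in variable bounds. We arrange the coefficients in geometric progressions, so that different due dates share both processing times and weights. Section 6 proves Theorem 4.

## 2 An FPT algorithm for each pair of parameters

Call a set of jobs *feasible* if some schedule makes all of them early. The problem amounts to finding a feasible set of maximum weight. Its decision version asks for a feasible set whose weight reaches a given threshold. The next lemma is folklore, and follows by running the jobs in order of due date.

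**Lemma 1.** *A set is feasible if and only if, for every due date $d$, its jobs with due date at most $d$ have total processing time at most $d$.*

*Proof of Theorem 1.* We restate the argument of [6] in a form that covers all three pairs. A *type* $\tau$ is a triple $(p_\tau,w_\tau,d_\tau)$ that occurs $n_\tau\ge1$ times. Take real variables $0\le x_\tau\le n_\tau$, and maximize $\sum_\tau w_\tau x_\tau$ subject to
$$\sum_{\tau:\,d_\tau\le d}p_\tau x_\tau\le d\qquad\text{for every due date } d.$$
Choose the two attributes that attain $\nu$, and group the types that agree in both into classes. Require the sum of the variables in each class to be an integer. This uses at most $\nu$ integer variables, so [8] solves the program in the stated time.

To round a solution, order each class by the third attribute: heaviest first, shortest first, or latest due date first. Refill the variables greedily in this order, keeping the class total. The result is integral, the objective does not decrease, and no left-hand side increases. By Lemma 1 it describes an optimal feasible set. ∎

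## 3 Encoding staged systems by jobs

A *staged system* has stages $0,\dots,b-1$, levels $1,\dots,r$, and integer variables $x_v$. Each variable has:

- a stage $t(v)$ and a nonempty integer range $[l_v,u_v]$;
- a nonzero *column* $(c_{v,1},\dots,c_{v,r})\in\mathbb Z^r$;
- an integer-valued cost $\phi_v$ on its range, which is *convex* in the sense that $\phi_v(i)-\phi_v(i-1)$ is nondecreasing.

Each level $j$ has a partition $\mathcal I_j$ of the stages into intervals. We require that $\mathcal I_j$ refines or equals $\mathcal I_{j+1}$. For every level $j$ and every $I\in\mathcal I_j$ there is an equation
$$\Delta_j(I):=\sum_{v:\,t(v)\in I}c_{v,j}x_v-e_j(I)=0,$$
where $e_j(I)$ is an integer. A level is *local* if its intervals are single stages. A *solution* respects the ranges, satisfies all equations, and has $\sum_v\phi_v(x_v)\le0$.

*Multipliers* are positive integers $\alpha_j(I)$ and $\beta_j(I)$ such that, on each level, $\beta_j(I)/\alpha_j(I)$ strictly decreases from one interval to the next. For $t\in I$ we also write $\alpha_j(t)$ and $\beta_j(t)$. Put
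$$\mathbf p_v=\big(\alpha_j(t(v))\,c_{v,j}\big)_{j=1}^r,\qquad \mathbf w_v=\big(\beta_j(t(v))\,c_{v,j}\big)_{j=1}^r.$$

**Lemma 2.** *Given a staged system, multipliers and $\sigma\in\{0,1\}$, one can construct an equivalent decision instance of $1||\sum w_jU_j$ with at most $\sum_v(u_v-l_v)$ jobs and $\nu_d\le b$, such that:*

1. *if $\sigma=0$, then $\nu_p$ is at most the number of different vectors $\mathbf p_v$;*
2. *if $\sigma=1$, then $\nu_w$ is at most the number of different vectors $\mathbf w_v$.*

*The time is polynomial in $\sum_v(u_v-l_v)$ and the input length. If all costs are zero, both bounds hold, and the high-multiplicity encoding can be computed in polynomial time.*

*Proof.* Negate variables so that the first nonzero entry of every column is positive. Then shift them so that every range has the form $[0,u_v]$, and adjust the costs and the numbers $e_j(I)$. Convexity is preserved. Whether a variable is negated can be read off from either $\mathbf p_v$ or $\mathbf w_v$, so the numbers of different vectors do not grow.

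**Construction.** Let $\delta_{v,i}=\phi_v(i)-\phi_v(i-1)$ and $\gamma=-\sum_v\phi_v(0)$. For each $v$ and $i=1,\dots,u_v$, create a job of stage $t(v)$ with
$$\text{processing vector }(\mathbf p_v,\ \sigma\delta_{v,i}),\qquad\text{weight vector }(\mathbf w_v,\ (\sigma-1)\delta_{v,i}).$$
Let $G$ be the sum of $1+|\gamma|$, all numbers $(\alpha_j(I)+\beta_j(I))|e_j(I)|$, and the absolute values of all entries of all job vectors. Put $M=2G+1$ and
$$\langle y\rangle=\sum_{j=1}^{r+1}y_jM^{r+1-j}.$$
If all $|y_j|\le 2G$, then $\langle y\rangle$ has the sign of the first nonzero entry of $y$. We call this the *sign rule*. Applying $\langle\cdot\rangle$ to the two vectors of a job gives its processing time and weight, and both are positive.

For each stage $t$, define a vector $\mathbf d_t$ as follows. For $j\le r$, its entry $j$ is
$$\sum_{I\in\mathcal I_j,\ \max I\le t}\alpha_j(I)e_j(I)$$
if $t$ is the last stage of an interval of $\mathcal I_j$, and $G$ otherwise. Its last entry is $\sigma\gamma$ if $t=b-1$, and $G$ otherwise. Define $\mathbf w^*$ to have entry $j$ equal to $\sum_{I\in\mathcal I_j}\beta_j(I)e_j(I)$ for $j\le r$, and last entry $(\sigma-1)\gamma$.

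For a job set $E$, let $\mathbf P_t(E)$ be the sum of the processing vectors of its jobs of stage at most $t$. Let $\mathbf W(E)$ be the sum of all its weight vectors. We claim that the system has a solution if and only if some $E$ satisfies
$$\langle\mathbf P_t(E)\rangle\le\langle\mathbf d_t\rangle\ \text{ for all }t,\qquad \langle\mathbf W(E)\rangle\ge\langle\mathbf w^*\rangle.\tag{1}$$
All entries of these vectors have absolute value at most $G$, so the sign rule applies to their differences.

**From a solution to a job set.** Take the first $x_v$ jobs of each variable. Their values $\delta_{v,i}$ sum to $\sum_v\phi_v(x_v)+\gamma\le\gamma$. Together with the equations, this gives $\mathbf P_t(E)\le\mathbf d_t$ and $\mathbf W(E)\ge\mathbf w^*$ entrywise. Hence (1) holds.

**From a job set to a solution.** Let $E$ satisfy (1), and let $x_v$ count the jobs of $v$ in $E$. We prove the equations by induction on the level $j$. Let $I_1,\dots,I_s$ be the intervals of $\mathcal I_j$ in order, and put
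$$S_i=\sum_{i'\le i}\alpha_j(I_{i'})\Delta_j(I_{i'}),\qquad \lambda_i=\frac{\beta_j(I_i)}{\alpha_j(I_i)},\qquad\lambda_{s+1}=0.$$
The stage $t=\max I_i$ also ends an interval on every earlier level. By induction, the first $j-1$ entries of $\mathbf P_t(E)-\mathbf d_t$ vanish. Entry $j$ is $S_i$, so the sign rule gives $S_i\le0$. Similarly, the first $j-1$ entries of $\mathbf W(E)-\mathbf w^*$ vanish, so
$$0\le\sum_{i}\beta_j(I_i)\Delta_j(I_i)=\sum_{i}(\lambda_i-\lambda_{i+1})S_i.$$
Each factor $\lambda_i-\lambda_{i+1}$ is positive. Thus every $S_i$ is zero, and the equations of level $j$ hold.

Now compare the last entries. If $\sigma=1$, use the inequality for stage $b-1$, and if $\sigma=0$, use the weight inequality. In both cases the values $\delta_{v,i}$ of the jobs in $E$ sum to at most $\gamma$. By convexity, they sum to at least $\sum_v\phi_v(x_v)+\gamma$. So $x$ is a solution, which proves the claim.

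**The instance.** If some $\langle\mathbf d_t\rangle$ is negative, then (1) is unsatisfiable, and we output the empty instance with threshold 1. Otherwise the jobs of stage $t$ get the due date $\min_{t'\ge t}\langle\mathbf d_{t'}\rangle$, and the threshold is $\langle\mathbf w^*\rangle$. Both these due dates and the loads $\langle\mathbf P_t(E)\rangle$ are nondecreasing in $t$. By Lemma 1, feasibility is therefore equivalent to the first part of (1). The bounds on the parameters and the running time follow directly from the construction. ∎

## 4 A lower bound for parameters $\nu_d+\nu_p$ and $\nu_d+\nu_w$

We first express a concave quadratic as a sum of distances to progressions. Each distance can be minimized with one integer variable.

**Lemma 3.** *For integers $\ell\ge0$ and $0\le X\le2^\ell$,*
$$\sum_{j=1}^{\ell}2^j\operatorname{dist}(X,2^j\mathbb Z)=2X(2^\ell-X).$$

*Proof.* For $\ell=0$ both sides vanish. For $\ell\ge1$, both sides are invariant under $X\mapsto2^\ell-X$, so we may assume $X\le2^{\ell-1}$. By induction the sum equals $2X(2^{\ell-1}-X)+2^\ell X=2X(2^\ell-X)$. ∎

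**Lemma 4.** *Let $H$ be a simple graph on $R$ vertices, and let $q\ge2$, $a\ge1$ and $h\ge0$ be integers. Put $b=2^h$ and $\ell=ab$, and suppose that $R^2\le2^\ell$. In time $q^{O(1)}2^{O(\ell)}$ one can construct a decision instance with*
$$\nu_d\le b,\qquad\nu_p\le2q^2(a+h)$$
*that is a yes-instance if and only if $H$ has a $q$-clique. The same holds with $\nu_w$ in place of $\nu_p$.*

*Proof.* Number the vertices $0,\dots,R-1$ and put $Q=4^\ell$. We build a system with $b$ stages. All stages have the same variables with the same columns, and differ only in ranges and costs. A superscript denotes the stage. Unless specified otherwise, a variable has range $[0,Q]$ and cost zero.

**Choosing vertices and distributing them.** Each stage has variables $z_1,\dots,z_q$. In stage 0 their range is $[0,R-1]$. For $i\le q$ and $s=1,\dots,h$, add three variables and the local equation
$$z_i^t=g_{i,s}^t+\bar g_{i,s}^t+\hat g_{i,s}^t.$$
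In each stage, one of these three has range $[0,Q]$ and the other two have range $\{0\}$. The free one is $g$ if $t\equiv0\pmod{2^s}$, it is $\bar g$ if $t\equiv2^{s-1}\pmod{2^s}$, and it is $\hat g$ otherwise.

For each $(i,s)$, add a level whose intervals are the consecutive blocks of $2^s$ stages, with equations
$$\sum_{t\in I}\big(2^{a2^{s-1}}g_{i,s}^t-\bar g_{i,s}^t\big)=0.$$
Place these levels after all local ones, in order of nondecreasing $s$, so that the partitions are nested.

For $t=\min I$, the last equation says $z_i^{t+2^{s-1}}=2^{a2^{s-1}}z_i^t$. Every positive stage has the form $t+2^{s-1}$ with $2^s\mid t$ and $s\le h$. Hence the equations so far can be satisfied exactly when
$$z_i^t=2^{at}z_i^0\qquad\text{for all } i,t.\tag{2}$$
These values lie within their ranges.

**Testing edges.** For each pair $i<i'$, add a separate copy of the following gadget. It has variables $X$, $y_c$ and $f_c$ for $0\le c<a$, where $f_c$ has range $[-Q,Q]$. Its local equations are
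$$X^t=Rz_i^t+z_{i'}^t,\qquad X^t=2^{\ell-c}y_c^t+f_c^t.$$
Associate with $(t,c)$ the index $j=\ell-at-c$. This is a bijection onto $\{1,\dots,\ell\}$. Give $f_c^t$ the convex cost $2^{\ell+j-at}|f_c^t|$. Give $X^0$ the cost
$$\phi(X)=\chi(X)-2^{\ell+1}X(2^\ell-X),$$
where $\chi(X)=0$ if $X=Ru+u'$ for adjacent vertices $u,u'$, and $\chi(X)=1$ otherwise. The second differences of $\phi$ are at least $2^{\ell+2}-2>0$, so $\phi$ is convex.

Fix $z_1^0,\dots,z_q^0$. Then $0\le X^0<2^\ell$, and (2) gives $X^t=2^{at}X^0\le Q$. It follows that
$$f_c^t=2^{at}(X^0-2^jy_c^t).$$
So the least possible cost of $f_c^t$ is $2^{\ell+j}\operatorname{dist}(X^0,2^j\mathbb Z)$. It is attained within the ranges, independently for each $(t,c)$. By Lemma 3 these minima sum to $2^{\ell+1}X^0(2^\ell-X^0)$. The minimum cost of the whole gadget is therefore $\chi(X^0)$.

Consequently, total cost at most zero is attainable if and only if $z_1^0,\dots,z_q^0$ can be chosen pairwise adjacent. Since $H$ has no loops, this means that $H$ has a $q$-clique.

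**Counting.** The number of different columns is at most
$$q(1+3h)+\binom q2(1+2a)\le2q^2(a+h).$$
Apply Lemma 2 with $\alpha_j(I)=1$, $\beta_j(I)=b-\min I$ and $\sigma=0$. Then $\mathbf p_v$ is the column of $v$, which gives the bound on $\nu_p$. For the bound on $\nu_w$, use $\alpha_j(I)=1+\min I$, $\beta_j(I)=1$ and $\sigma=1$. All ranges, coefficients and costs are bounded by $2^{O(\ell)}$, which gives the running time. ∎

*Proof of Theorem 2.* The first statement is the case $D=P=\lceil\sqrt N\rceil$ of the second. Suppose that a profile as in the second statement is subexponential. Since $DP=\Theta(N)$ and $\log D=o(P)$, we have $P\to\infty$. Fix an integer $c_1$ with $DP\ge N/c_1$ for all $N$.

Given a graph on $R$ vertices and $q\ge2$, put
$$\ell_0=\lceil2\log R\rceil,\qquad N=16c_1q^2\ell_0.$$
If $R$ exceeds a computable function $R_0(q)$, then $P\ge4q^2\max\{1,\log D\}$, and the factor $2^{o(N)}$ in the running time is at most $R$. Smaller graphs are handled by brute force.

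Take $a=\lfloor P/(4q^2)\rfloor$ and $h=\lfloor\log D\rfloor$. Then $b=2^h\le D$ and $2q^2(a+h)\le P$. Also,
$$\ell_0\le\frac{DP}{16q^2}\le ab\le\frac{DP}{4q^2}=O(\ell_0),$$
with a constant independent of $q$. Thus Lemma 4 produces, in time $(qR)^{O(1)}$, an instance that fits the profile. The assumed algorithm solves it in time $(qR)^{O(1)}$. Hence Clique is FPT, and FPT = W[1]. ∎

## 5 A lower bound for parameter $\nu_p+\nu_w$

The previous construction leaves one of $\nu_p,\nu_w$ large. To bound both, we make the multiplier of a stage act on the coefficients as a shift.

**Lemma 5.** *Let $a,b,C\ge1$ and $K\ge2$ be integers. Consider a Subset Sum instance with $ab$ numbers in $[0,K^C)$ and a target $0\le T\le abK^C$. In time $(abCK)^{O(1)}$ one can construct an equivalent decision instance with*
$$\nu_d\le b,\qquad\nu_p\le5Ca,\qquad\nu_w\le5C(a+b).$$
*The same holds with $\nu_p$ and $\nu_w$ exchanged.*

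*Proof.* Index the numbers as $s_{t,j}$ with $0\le t<b$ and $1\le j\le a$. Write $s_{t,j}=\sum_{c=0}^{C-1}s_{t,j,c}K^c$ in base $K$. Stage $t$ has the variables
$$z_j\in[0,1],\quad x_{j,c}\in[0,s_{t,j,c}],\quad\bar x_{j,c}\in[0,K-s_{t,j,c}],\quad y_{j,c}\in[0,aK],$$
all of cost zero. With $y_{0,c}=0$, we want each stage to satisfy
$$x_{j,c}+\bar x_{j,c}-Kz_j=0,\qquad y_{j,c}-y_{j-1,c}-x_{j,c}=0.\tag{3}$$
The first equation is the gadget of [2]. If $z_j=0$, it forces $x_{j,c}$ and $\bar x_{j,c}$ to be zero. If $z_j=1$, it forces both to their upper bounds. So $x_{j,c}=s_{t,j,c}z_j$, and the second equation gives $y_{a,c}=\sum_js_{t,j,c}z_j$. Every choice of the bits $z_j$ extends to a solution of (3). The Subset Sum instance is therefore equivalent to (3) for all stages, together with
$$\sum_t\sum_cK^cy_{a,c}^t=T.\tag{4}$$

Put $B=(a+1)K+1$ and $\theta=B^{2C}$. Multiply the two equations in (3) by $\theta^jB^{2c}$ and $\theta^jB^{2c+1}$ respectively, and add over all $j$ and $c$. The factors are distinct powers of $B$, and each left-hand side has absolute value less than $B$. So the resulting single equation is equivalent to (3). These equations, one per stage, form a local level 1. Equation (4) forms level 2.

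The columns are the same in every stage:

| Variable | Level 1 | Level 2 |
|---|---|---|
| $z_j$ | $-\theta^jK\sum_cB^{2c}$ | $0$ |
| $x_{j,c}$ | $\theta^jB^{2c}(1-B)$ | $0$ |
| $\bar x_{j,c}$ | $\theta^jB^{2c}$ | $0$ |
| $y_{j,c}$ with $j<a$ | $\theta^jB^{2c+1}(1-\theta)$ | $0$ |
| $y_{a,c}$ | $\theta^aB^{2c+1}$ | $K^c$ |

Each column has the form $(\kappa\theta^j,\kappa')$, where $1\le j\le a$ and $(\kappa,\kappa')$ is one of at most $4C+1\le5C$ pairs.

Apply Lemma 2 with $\alpha_1(t)=1$, $\beta_1(t)=\theta^{b-t}$ and $\alpha_2=\beta_2=1$. There are at most $5Ca$ different vectors $\mathbf p_v$. The vectors $\mathbf w_v$ have the form $(\kappa\theta^{j+b-t},\kappa')$, and the exponent takes fewer than $a+b$ values. This gives the stated bounds. Taking $\alpha_1(t)=\theta^t$ and $\beta_1(t)=1$ exchanges them. The number of jobs and all bit lengths are polynomial in $abCK$. ∎

*Proof of Theorem 3.* The first statement follows from the second with $D=P=W=\lceil\sqrt N\rceil$. Suppose that a profile with $\min\{P,W\}\to\infty$ is subexponential. Consider a Subset Sum instance with $m$ numbers.

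We first shorten the numbers by standard hashing. If $L\ge2^m$, brute force takes polynomial time. Otherwise, pick a random prime $\pi\in[2^{3m},2^{3m+1}]$. A subset that is not a solution meets the target modulo only $O(L)$ primes. So $O(4^m)$ of the $\Omega(8^m/m)$ available primes create a false solution. Reduce the numbers modulo $\pi$, and try each target $(T\bmod\pi)+i\pi$ with $0\le i<m$. It now suffices to solve instances whose numbers are less than $2^{4m}$.

Put $P'=\min\{P,W\}$, $W'=\max\{P,W\}$ and $D'=\min\{D,W'\}$. The product of the two smallest entries of the profile is $P'D'$. Fix an integer $c_1$ with $P'D'\ge N/c_1$ for all $N$. For an integer $C\ge1$, set
$$N=400c_1C^2m,\qquad a=\Big\lfloor\frac{P'}{10C}\Big\rfloor,\qquad b=\max\Big\{1,\Big\lfloor\frac{D'}{10C}\Big\rfloor\Big\}.$$
When $m$ is large in terms of $C$, we have $P'\ge10C$. Then
$$b\le D,\qquad5Ca\le P',\qquad5C(a+b)\le W',\qquad m\le\frac{P'D'}{400C^2}\le ab=O(N).$$

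Pad the instance with zeros to $ab$ numbers. Apply Lemma 5 with $K=2^{\lceil4m/C\rceil}$, using the exchanged version if $W<P$. The resulting instance fits the profile, so it is solved in time
$$2^{o(C^2m)}\,2^{O(m/C)}\,(Cm)^{O(1)}.$$
The constants in the $O$-terms do not depend on $C$. Letting $C$ grow slowly enough with $m$ gives time $2^{o(m)}$, contrary to the hypothesis. ∎

The reduction also transfers larger speedups. Let $k=\nu_d+\nu_p+\nu_w$ and $0<\varepsilon\le1$, and take $a=b=\lceil\sqrt m\rceil$ and $C=\lceil m^{\varepsilon/6}\rceil$. Then $k=O(C\sqrt m)$. So time $2^{O(k^{2-\varepsilon})}L^{O(1)}$ for scheduling would give randomized time $2^{O(m^{1-\varepsilon/6})}L^{O(1)}$ for Subset Sum.

## 6 An equivalence for parameter $\nu_d+\nu_p+\nu_w$

In this section, instances are in the high-multiplicity encoding and $k=\nu_d+\nu_p+\nu_w$. We give one reduction in each direction.

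**Lemma 6.** *Bounded Integer Programming with $m$ variables reduces in polynomial time to a decision instance with $k\le6\lceil\sqrt m\rceil+3$.*

*Proof.* Combine the equations into one, using powers of an integer larger than any possible violation. Replace $x_i$ by $u_i-x_i$ wherever its coefficient is negative. Put $a=\lceil\sqrt m\rceil$ and pad with variables fixed to zero. The program becomes
$$\sum_{t=0}^{a-1}\sum_{j=1}^{a}s_{t,j}x_{t,j}=T,\qquad0\le x_{t,j}\le u_{t,j},$$
with all $s_{t,j}\ge0$. Put $\theta=2+(\sum s_{t,j})(\sum u_{t,j})$. We may assume $0\le T<\theta$, as otherwise there is no solution.

Stage $t$ contains the variables $x_{t,j}$ and a variable $Z_t\in[0,\sum_j\theta^ju_{t,j}]$. Level 1 is local, with equations
$$\sum_j\theta^jx_{t,j}-Z_t=0.$$
Let $S_t=\sum_js_{t,j}\theta^{a-j}$. When the local equations hold,
$$\sum_tS_tZ_t=\sum_{t,j,j'}s_{t,j'}x_{t,j}\,\theta^{a+j-j'}.$$
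The coefficient of each power of $\theta$ lies in $[0,\theta)$, so these coefficients are the digits of the sum in base $\theta$. The digit at $\theta^a$ is $\sum s_{t,j}x_{t,j}$, and the sum is less than $\theta^{2a}$.

Add variables $y,y'\in[0,\theta^a-1]$ to stage 0. Level 2 is the single equation
$$\sum_tS_tZ_t-y-\theta^{a+1}y'=T\theta^a.$$
It can be satisfied exactly when the digit at $\theta^a$ equals $T$. So the staged system, with zero costs, is equivalent to the program.

Apply Lemma 2 with $\alpha_1(t)=1$, $\beta_1(t)=\theta^{a-t}$ and $\alpha_2=\beta_2=1$. The variables $x_{t,j}$ give at most $a$ processing times and $2a-1$ weights. The other $a+2$ variables give at most $a+2$ of each. There are at most $a$ due dates, so $k\le6a+3$. ∎

**Lemma 7.** *For every integer $1\le C\le k$, a decision instance is equivalent to the disjunction of $2^{O(k^2/C)}$ bounded integer programs with $O(Ck^2)$ variables each. They can be listed in time $2^{O(k^2/C)}L^{O(1)}$.*

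*Proof.* Number the processing times in increasing order and the weights in decreasing order. Each job then lies in a cell of a $k\times k$ grid. Among the feasible sets of maximum weight, choose a set $E$ of least total processing time.

Suppose that $J\in E$, and that $J'$ has the same due date and lies in a different cell with neither coordinate larger. Then $J'\in E$. Otherwise, replacing $J$ by $J'$ would give a feasible set that is heavier, or equally heavy and shorter.

Cut the grid into $g\times g$ blocks of side at most $C$, where $g=\lceil k/C\rceil$. For each due date $d$, let $Y_d$ be the downward closure of the set of blocks that contain a job of $E$ with due date $d$. There are at most $\binom{2g}{g}\le4^g$ downward closed sets of blocks. So we can enumerate the at most $4^{gk}$ candidates for the family $(Y_d)_d$.

Consider the jobs with due date $d$. Those in blocks outside $Y_d$ are not in $E$. If $(i+1,j+1)\in Y_d$, then all those in block $(i,j)$ are in $E$, by the exchange argument. This leaves at most one undecided block on each diagonal, and hence at most $2gC^2\le4Ck$ undecided types for each due date.

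For each candidate family, fix the decided types and introduce a bounded integer variable for each undecided type. Impose the inequalities of Lemma 1 and the weight threshold. At most $k+1$ bounded slack variables turn these into equations. Any solution describes a feasible set that reaches the threshold. Conversely, if the answer is yes, the program for the correct family has a solution. ∎

*Proof of Theorem 4.* By Lemma 6, a $2^{o(k^2)}L^{O(1)}$-time scheduling algorithm solves Bounded Integer Programming in time $2^{o(m)}L^{O(1)}$. In the other direction, Lemma 7 gives time $2^{O(k^2/C)+o(Ck^2)}L^{O(1)}$ for the decision problem. This is $2^{o(k^2)}L^{O(1)}$ if $C$ grows slowly enough with $k$. Binary search on the threshold, and then on the variables, finds an optimal set. ∎

## 7 Summary and future work

The three parameterizations shown to be tractable in [6] all have optimal dependence $2^{\Theta(k^2)}$. For $\nu_d+\nu_p$ and $\nu_d+\nu_w$, this rests on FPT ≠ W[1]. For $\nu_p+\nu_w$, it rests on the Subset Sum hypothesis. Under that hypothesis, the optimal exponent has the order of the product of the two smallest of $\nu_d,\nu_p,\nu_w$ whenever $\nu_p$ and $\nu_w$ both grow.

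We have not derived the lower bound from FPT ≠ W[1] for $\nu_p+\nu_w$, or when $\nu_d$ is at least exponential in the other parameter. For the sum of all three quantities, Theorem 4 shows that doing so would also prove a $2^{\Omega(m)}$ bound for Bounded Integer Programming from FPT ≠ W[1]. It is also open whether the equivalence in Theorem 4 holds when jobs are listed one by one.

## References

1. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. Scheduling lower bounds via AND Subset Sum. arXiv:2003.07113.
2. L. Chen, H. Chen, G. Zhang. Block-structured integer programming: Can we parameterize without the largest coefficient? arXiv:2011.02826.
3. J. Flum, M. Grohe. *Parameterized Complexity Theory.* Springer, 2006.
4. K. Heeger, D. Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. ESA 2024. arXiv:2401.01740.
5. K. Heeger, D. Hermelin, M. Mnich, D. Shabtay. No polynomial kernels for Knapsack. ICALP 2024.
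6. D. Hermelin, S. Karhi, M. Pinedo, D. Shabtay. New algorithms for minimizing the weighted number of tardy jobs on a single machine. arXiv:1709.05751.
7. C. Hunkenschröder, K.-M. Klein, M. Koutecký, A. Lassota, A. Levin. Tight lower bounds for block-structured integer programs. arXiv:2402.17290.
8. *Integer programming in deterministic singly exponential time.* Preprint, arXiv:2612.22721, 2026.
9. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.
10. E. L. Lawler, J. M. Moore. A functional equation and its application to resource allocation and sequencing problems. *Management Science* 16, 1969.
11. J. M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. *Management Science* 15, 1968.
12. OpenAI. The exponential time hypothesis is false. Manuscript, as cited in A. Dhar, T. Randolph, K. Węgrzycki, arXiv:2611.17311.
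13. V. Reis, T. Rothvoss. The subspace flatness conjecture and faster integer programming. FOCS 2023. arXiv:2303.14605.
14. D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94, 2017.
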